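\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper, margin=1.2in]{geometry}

\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\GCH}{{\sf GCH}}
\newcommand{\G}{\mathcal G}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}
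\newenvironment{enumerate-(1)}{\begin{enumerate}[label={\upshape (\arabic*)}, leftmargin=2pc]}{\end{enumerate}}

\begin{document}

\title{Infinite games on many boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is consistent with $\ZFC$ that every game of perfect information, of any length, is determined in the following sense: either the second player has a winning strategy, or the first player has a strategy to win at least one of sufficiently many copies of the game that are played at once. We also show that this fails in $L$. It follows that Galvin's conjecture, that the nonempty player wins the Banach--Mazur game on every space whose box powers are all Baire, is independent of $\ZFC$. For the filter games of Holy and Schlicht on a cardinal $\kappa$, we show that passing from $\kappa$ to $\kappa^+$ boards raises the strength of the filter property to that of a measurable cardinal.
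\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many large cardinal notions between weak compactness and measurability can be described by infinite games. In the \emph{filter games} of Peter Holy and Philipp Schlicht (\cite{HS}), a challenger presents more and more subsets of a cardinal $\kappa$, and a judge has to measure them coherently. Such a game gives rise to two notions: the \emph{filter property} says that the challenger has no winning strategy, and the \emph{strategic filter property} says that the judge has one. Holy and Schlicht asked whether the two agree (\cite[Question 9.2]{HS}). They do not. For lengths up to $\kappa$, the first notion is weaker than measurability, while by work of Dan Nielsen and Philip Welch (\cite{NW}), the second has the consistency strength of a measurable cardinal already for length $\omega+1$. The strategic side has since been studied in depth in \cite{FMZ} and \cite{BG}. What remains is the general question of what has to be added to the absence of a winning strategy for one player in order to obtain a winning strategy for the other.

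This question is much older in topology, where it comes with a conjectured answer. A space is Baire if and only if the empty player has no winning strategy in its Banach--Mazur game (\cite{Ox}). If the nonempty player has a winning strategy, then all powers of the space are Baire, even in the box topology (\cite{Wh}). Fred Galvin conjectured that the converse holds as well. The best result on this conjecture that we are aware of is due to Galvin and Marion Scheepers (\cite{GS}). They showed it to be consistent relative to a proper class of measurable cardinals, and left open whether it is a theorem of $\ZFC$. Playing on a box power just means playing the original game on many boards at once, so the conjecture makes sense for arbitrary games. We introduce this general setting in Section \ref{boards}.

In this paper, we settle Galvin's conjecture by showing that it is independent of $\ZFC$. In Section \ref{forcing}, we show that no large cardinals are needed for its consistency, and that it has nothing to do with topology: in a cofinality-preserving extension of any model of the $\GCH$, its analogue holds for \emph{all} games of perfect information of all ordinal lengths, with an optimal bound on the number of boards. In Section \ref{sectionL}, we show that the conjecture is false in $L$, where there is a counterexample that is a set of reals. In Section \ref{innermodels}, we show that it also fails in all set generic extensions of $L$ and in all iterable extender models. In particular, a proper class of measurable cardinals does not imply it.

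We return to filter games in Section \ref{filtergames}. In the model from Section \ref{forcing}, the strategic filter property at $\kappa$ is exactly the filter property on $\kappa^+$ boards. We show in $\ZFC$ that $\kappa$ boards are no better for the challenger than a single one, while the filter property on $\kappa^+$ boards yields an inner model with a measurable cardinal. This strengthens the result of Nielsen and Welch, for no strategy for the judge is assumed. Section \ref{questions} contains some questions.

\section{Games on many boards}\label{boards}

In this section, we introduce the form of determinacy that we are interested in, and relate it to box powers.

\begin{definition}
A \emph{game} $\G$ of length $\gamma$ is played by two players, I and II, with perfect information. In each round $\xi<\gamma$, first I and then II makes a move. At every position, there is a nonempty set of legal moves, and every run is won by exactly one player. The game has \emph{width at most $\mu$} if there are at most $\mu$ legal moves at every position.
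\begin{enumerate-(a)}
\item For a cardinal $\lambda>0$, the game $\G^\lambda$ consists of $\lambda$ copies of $\G$, that we call \emph{boards}. In each round, I makes a move on every board, and then II makes a move on every board. Player I wins if he wins on at least one board.
\item $\G$ is \emph{$\lambda$-determined} if either II has a winning strategy in $\G$, or I has a winning strategy in $\G^\lambda$.
\end{enumerate-(a)}
\end{definition}

A move on one board may depend on the earlier moves on all boards. The two alternatives in (b) exclude each other, for II can follow a winning strategy on each board separately. Thus $1$-determinacy is ordinary determinacy, and $\lambda$-determinacy becomes weaker as $\lambda$ increases.

For $B\subseteq{}^\gamma(\mu\times\mu)$, let $\G(B)$ be the game of length $\gamma$ in which both players play arbitrary ordinals below $\mu$, and I wins if the run is in $B$. By fixing a surjection from $\mu$ onto the set of legal moves at each position, any game of length $\gamma$ and width at most $\mu$ is translated into some $\G(B)$. Winning strategies, on any number of boards, can be translated in both directions.

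The following provides a lower bound for the number of boards that one can hope for.

\begin{observation}\label{lowerbound}
For every infinite cardinal $\nu$, there is a game of length $\omega$ and width $\nu^+$ that is not $\nu$-determined.
\end{observation}
\begin{proof}
Split the ordinals of countable cofinality below $\nu^+$ into two stationary sets $S$ and $T$. Let both players play ordinals below $\nu^+$, and let II win if the supremum of all moves is in $S$. Given a strategy for II, Player I defeats it by playing a cofinal sequence in some element of $T$ that is closed under this strategy.

Now let $\sigma$ be a strategy for I on $\nu$ boards, and consider positions in which II has always made the same move on all boards. There is a club of $\delta<\nu^+$ such that all responses of $\sigma$ are below $\delta$ as long as these moves of II are. Player II defeats $\sigma$ by playing, on all boards, a cofinal sequence in some $\delta\in S$ from this club.
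\end{proof}

In the \emph{Banach--Mazur game} $\BM(X)$ on a nonempty space $X$, the players choose a decreasing $\omega$-sequence of nonempty open sets, and II wins if its intersection is nonempty. A \emph{$\pi$-base} is a family of nonempty open sets such that every nonempty open set contains one of them. Restricting both players to a $\pi$-base does not affect the existence of winning strategies. We write $X^\lambda$ for the power of $X$ with the box topology. We use the following results of John Oxtoby (see \cite[Theorems 8.11 and 8.17]{Ke}).

\begin{fact}\label{oxtoby}
\begin{enumerate-(1)}
\item A nonempty space $X$ is Baire if and only if I has no winning strategy in $\BM(X)$.
\item If $X$ is a dense subspace of a Polish space $Y$, then II has a winning strategy in $\BM(X)$ if and only if $X$ is comeager in $Y$.
\end{enumerate-(1)}
\end{fact}

The products of members of a $\pi$-base for $X$ form a $\pi$-base for $X^\lambda$. A decreasing sequence of such products has empty intersection if and only if this is the case in some coordinate. Hence $X^\lambda$ is Baire if and only if I has no winning strategy in $\BM(X)^\lambda$, and here the moves on each board may be restricted to a $\pi$-base. The following therefore says that every Banach--Mazur game is $\lambda$-determined for some $\lambda$.

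\begin{conjecture}[Galvin, see \cite{GS}]
If all box powers of a nonempty space $X$ are Baire, then II has a winning strategy in $\BM(X)$.
\end{conjecture}

\section{Forcing determinacy on many boards}\label{forcing}

For an uncountable regular cardinal $\mu$ and a cardinal $\lambda\ge\mu$, let $\QQ(\mu,\lambda)$ be the set of partial functions from $\lambda\times\mu$ to $\mu$ of size less than $\mu$, ordered by reverse inclusion. This is the usual ${<}\mu$-closed forcing to add $\lambda$ Cohen subsets of $\mu$. We identify a generic filter $g$ with its union.

The next lemma is the key to this section. It would be of no use for I to follow a generic strategy on each board, for II knows this strategy and can defeat it. Instead, I looks at a name for the entire last move of II, checks how much of $g$ was needed to decide this move on a given board, and reads his answer from a part of $g$ that lies beyond. The verification is a density argument in the spirit of the standard proof that Cohen forcing adds a diamond sequence.

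\begin{lemma}\label{cohen}
Let $W$ be a model of $\ZFC$. In $W$, let $\mu$ be an uncountable regular cardinal, let $\gamma<\mu\le\lambda$, and let $B\subseteq{}^\gamma(\mu\times\mu)$ be such that II has no winning strategy in $\G(B)$. If $g$ is $\QQ(\mu,\lambda)$-generic over $W$, then I has a winning strategy in $\G(B)^\mu$ in $W[g]$.
\end{lemma}
\begin{proof}
By a \emph{name}, we mean a name in $W$ that is forced to be a function from $\mu$ to $\mu$. In $W$, fix for every name $\dot f$ and every $\alpha<\mu$ a maximal antichain $A(\dot f,\alpha)$ of conditions that decide $\dot f(\alpha)$. For a condition $q$ and $\alpha<\mu$, let
\[\mathrm{ht}_\alpha(q)=\sup\{\eta+1\mid(\alpha,\eta)\in\dom q\}<\mu.\]

To each sequence $\vec f=\langle\dot f_\xi\mid\xi<\gamma\rangle$ of names, we associate a run $R(\vec f,g)$ of $\G(B)^\mu$. Given a board $\alpha<\mu$, let $a^\alpha_\xi$ be the unique element of $A(\dot f_\xi,\alpha)$ that lies in the generic filter. By recursion on $\xi<\gamma$, let
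\begin{equation}\label{eta}
\eta^\alpha_\xi=\sup_{\zeta<\xi}\,\max\big(\mathrm{ht}_\alpha(a^\alpha_\zeta),\,\eta^\alpha_\zeta+1\big).
\end{equation}
This is less than $\mu$, for $\mu$ is regular. In round $\xi$ of $R(\vec f,g)$, on board $\alpha$, Player I plays $g(\alpha,\eta^\alpha_\xi)$ and Player II plays $\dot f_\xi^g(\alpha)$. Note that the move of I in round $\xi$ only depends on $g$ and on $\langle\dot f_\zeta\mid\zeta<\xi\rangle$.

In $W[g]$, choose for every $f\colon\mu\to\mu$ a name $N(f)$ with $N(f)^g=f$. We define a strategy $\sigma$ for I as follows. If the earlier moves of II were $\langle f_\zeta\mid\zeta<\xi\rangle$, then I makes the move that is determined as above by $\langle N(f_\zeta)\mid\zeta<\xi\rangle$.

Suppose for a contradiction that there is a run in $W[g]$ in which I follows $\sigma$, Player II plays $\langle f_\xi\mid\xi<\gamma\rangle$, and II wins on all boards. Let $\dot f_\xi=N(f_\xi)$. By ${<}\mu$-closure, the sequence $\vec f=\langle\dot f_\xi\mid\xi<\gamma\rangle$ is in $W$, and the run in question is $R(\vec f,g)$. Let $p$ be a condition which forces that II wins $R(\vec f,\dot g)$ on all boards. Since $|p|<\mu$, there is $\alpha<\mu$ with $\mathrm{ht}_\alpha(p)=0$.

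Working in $W$, we define a strategy $\tau$ for II in the game $\G(B)$ on a single board. While playing, II chooses conditions $a_\xi\in A(\dot f_\xi,\alpha)$. She computes ordinals $\eta_\xi$ from them as in \eqref{eta}, and she makes sure that for every $\xi\le\gamma$,
\[q_\xi=p\cup\bigcup_{\zeta<\xi}\Big(a_\zeta\cup\{((\alpha,\eta_\zeta),u_\zeta)\}\Big)\]
is a condition, where $u_\zeta$ is the move of I in round $\zeta$. At limit stages, this is automatic, since $\gamma<\mu$. Suppose that I plays $u_\xi$ in round $\xi$. By \eqref{eta} and by the choice of $\alpha$, we have $(\alpha,\eta_\xi)\notin\dom q_\xi$. Hence $q_\xi\cup\{((\alpha,\eta_\xi),u_\xi)\}$ is a condition, whatever $u_\xi$ is. Player II lets $a_\xi$ be the least element of $A(\dot f_\xi,\alpha)$, in some fixed well-order, that is compatible with this condition. She then plays the value $v_\xi$ that $a_\xi$ forces for $\dot f_\xi(\alpha)$.

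By our assumption, $\tau$ is not winning. So there is a run $\langle(u_\xi,v_\xi)\mid\xi<\gamma\rangle\in B$ in $W$ that follows $\tau$. The associated condition $q_\gamma\le p$ forces that $a^\alpha_\xi=a_\xi$ for all $\xi<\gamma$, and thus that $\eta^\alpha_\xi=\eta_\xi$, that $\dot g(\alpha,\eta^\alpha_\xi)=u_\xi$ and that $\dot f_\xi(\alpha)=v_\xi$. So it forces that I wins $R(\vec f,\dot g)$ on board $\alpha$, contradicting the choice of $p$.
\end{proof}

It remains to arrange that every game is followed by a suitable Cohen generic. By Observation \ref{lowerbound}, the number of boards in the next theorem cannot be lowered.

\begin{theorem}\label{maindeterminacy}
Assume the $\GCH$. There is a class generic extension that preserves cofinalities and the $\GCH$, in which for every infinite cardinal $\nu$, every game of length less than $\nu^+$ and of width at most $\nu^+$ is $\nu^+$-determined.
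\end{theorem}
\begin{proof}
Let $\PP$ be the reverse Easton iteration that forces with $\QQ(\mu,\mu^+)$ at every uncountable successor cardinal $\mu$, and let $G$ be $\PP$-generic. We use the standard properties of such iterations (see \cite{Cu}). The extension $V[G]$ is a model of $\ZFC+\GCH$ with the same cofinalities as $V$. Let $\mu=\nu^+$, let $G_\mu$ be the part of $G$ below $\mu$, and let $g$ be the generic at stage $\mu$. Then $\QQ(\mu,\mu^+)$ has the $\mu^+$-chain condition in $V[G_\mu]$, and $V[G]$ has the same $\mu$-sequences of ordinals as $V[G_\mu][g]$.

In $V[G]$, let $\gamma<\mu$ and $B\subseteq{}^\gamma(\mu\times\mu)$. It suffices to show that $\G(B)$ is $\mu$-determined. The set ${}^\gamma(\mu\times\mu)$ belongs to $V[G_\mu]$ and has size at most $\mu$ there. Hence $B\in V[G_\mu][g]$. By the chain condition, there is $\delta<\mu^+$ such that $B$ is in
\[W=V[G_\mu][g\restriction(\delta\times\mu)].\]
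After reindexing the remaining coordinates, $V[G_\mu][g]$ is a $\QQ(\mu,\mu^+)$-generic extension of $W$.

If II has a winning strategy for $\G(B)$ in $W$, then it is still winning in $V[G]$, since $\G(B)$ has the same positions and runs in both models. Otherwise, I has a winning strategy for $\G(B)^\mu$ in $V[G_\mu][g]$ by Lemma \ref{cohen}. Positions and runs of $\G(B)^\mu$ are coded by subsets of $\mu$, so this strategy is still winning in $V[G]$.
\end{proof}

In particular, all games of countable length on the reals, with arbitrary payoff sets, are $\omega_1$-determined in this model. By the remarks at the end of Section \ref{boards}, we also obtain a strong form of Galvin's conjecture.

\begin{corollary}\label{galvintrue}
In the model from Theorem \ref{maindeterminacy}, the following are equivalent for every infinite cardinal $\nu$ and every nonempty space $X$ with a $\pi$-base of size at most $\nu^+$.
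\begin{enumerate-(a)}
\item II has a winning strategy in $\BM(X)$.
\item All box powers of $X$ are Baire.
\item The box power $X^{\nu^+}$ is Baire. \hfill$\Box$
\end{enumerate-(a)}
\end{corollary}

\section{A counterexample in $L$}\label{sectionL}

We now want to show that Galvin's conjecture fails in $L$. Player II will make moves that are definable from a single parameter in some large $L_\theta$. The outcome on board $\alpha$ can then be computed from the theory of this parameter and $\alpha$, and by condensation, such a theory appears at a level of $L$ of a very particular kind. The use of such levels goes back to Ronald Jensen's proof of $\diamondsuit^+$ in $L$. As usual, $\ZFC^-$ denotes $\ZFC$ without the power set axiom, formulated with collection.

\begin{theorem}\label{galvinfalse}
Assume $V=L$, and let
\[X=\{x\in2^\omega\mid x\in L_{\gamma+\omega}\setminus L_\gamma\textrm{ for some $\gamma$ with }L_\gamma\models\ZFC^-\}.\]
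Then all box powers of $X$ are Baire, but II has no winning strategy in $\BM(X)$.
\end{theorem}
\begin{proof}
Suppose that $\theta\ge\omega_2$ is regular and $z\in L_\theta$. The elements of $L_\theta$ that are definable from $z$ form an elementary substructure, which collapses to some countable $L_\gamma\models\ZFC^-$. Let $\bar z$ be the image of $z$. The satisfaction relation of $L_\gamma$ is an element of $L_{\gamma+\omega}$, and every element of $L_\gamma$ is definable from $\bar z$. So we obtain the following.
\begin{enumerate-(1)}
\item The reals in $L_\gamma$ are exactly those that are definable from $z$ in $L_\theta$.
\item The theory of $z$ in $L_\theta$ is an element of $L_{\gamma+\omega}$, and $L_\gamma$ is countable in $L_{\gamma+\omega}$.
\end{enumerate-(1)}
In particular, $X$ is nonempty. Since it is closed under finite changes, it is dense in $2^\omega$.

\begin{claim*}
$X$ is not comeager.
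\end{claim*}
\begin{proof}
Let $Y$ be a dense $G_\delta$ subset of $2^\omega$, and let $z$ be a real that codes $Y$. Let $\gamma$ be obtained from $z$ as above, and let $\gamma'>\gamma$ be least with $L_{\gamma'}\models\ZFC^-$. Then $z\in L_{\gamma'}$, and $L_{\gamma+\omega}$ is a countable set in $L_{\gamma'}$. By the Baire category theorem in $L_{\gamma'}$, there is $x\in Y\cap L_{\gamma'}$ with $x\notin L_{\gamma+\omega}$. If $L_\eta\models\ZFC^-$, then either $\eta\le\gamma$ and $x\notin L_{\eta+\omega}$, or $\eta\ge\gamma'$ and $x\in L_\eta$. Hence $x\notin X$.
\end{proof}

By Fact \ref{oxtoby}, II has no winning strategy in $\BM(X)$. It remains to show that $X^\lambda$ is Baire for every infinite cardinal $\lambda$; finite powers are open continuous images of $X^\omega$. Let $P$ be the set of functions $t\colon\lambda\to2^{<\omega}$, ordered by pointwise extension. For $t\in P$, let
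\[[t]=\{\langle x_\alpha\mid\alpha<\lambda\rangle\in X^\lambda\mid t(\alpha)\subseteq x_\alpha\textrm{ for all }\alpha<\lambda\}.\]
These sets are nonempty and form a base for $X^\lambda$. Let $s\in P$, and let $D_n\subseteq X^\lambda$ be dense and open for $n<\omega$. Then each $E_n=\{t\in P\mid[t]\subseteq D_n\}$ is dense in $P$. We have to find a point in $[s]\cap\bigcap_{n<\omega}D_n$.

Let $\theta=\lambda^{++}$ and $p=\langle\lambda,s,\langle E_n\mid n<\omega\rangle\rangle\in L_\theta=H(\theta)$. Fix a recursive enumeration $\langle\varphi_n\mid n<\omega\rangle$ of the formulas with three free variables. For $\alpha<\lambda$, let $r_n^\alpha$ be the unique $r\in2^\omega$ with $L_\theta\models\varphi_n(r,p,\alpha)$ if there is exactly one such $r$, and let it be constantly $0$ otherwise. We define $t_k\in P$ for $k<\omega$ as follows.
\begin{enumerate-(a)}
\item $t_0=s$.
\item $t_{2n+1}$ is the $<_L$-least extension of $t_{2n}$ in $E_n$.
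\item $t_{2n+2}(\alpha)=t_{2n+1}(\alpha)^\frown\langle1-r_n^\alpha(l)\rangle$, where $l$ is the length of $t_{2n+1}(\alpha)$.
\end{enumerate-(a)}
Each $t_k$ is an element of $L_\theta$ that is definable there from $p$, and a defining formula can be computed from $k$. Let $x_\alpha=\bigcup_{k<\omega}t_k(\alpha)\in2^\omega$.

Fix $\alpha<\lambda$, and let $\gamma$ be obtained as above from $z=\langle p,\alpha\rangle$. The real $x_\alpha$ is recursive in the theory of $z$ in $L_\theta$, so $x_\alpha\in L_{\gamma+\omega}$ by (2). By (c), it differs from every $r^\alpha_n$, so $x_\alpha\notin L_\gamma$ by (1). Hence $x_\alpha\in X$. This shows that $\langle x_\alpha\mid\alpha<\lambda\rangle$ is a point of $X^\lambda$. It lies in $[t_k]$ for all $k<\omega$, and thus in $[s]$ and in every $D_n$, as desired.
\end{proof}

Together with Corollary \ref{galvintrue}, this yields the following.

\begin{theorem}\label{independence}
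If $\ZFC$ is consistent, then Galvin's conjecture is independent of $\ZFC+\GCH$. The same is true of its restriction to sets of reals. \hfill$\Box$
\end{theorem}

\section{Larger inner models}\label{innermodels}

In this section, we show that the use of class forcing in Theorem \ref{maindeterminacy} cannot be avoided, and that Galvin's conjecture does not follow from any large cardinal axiom that holds in an iterable extender model. We use spaces of a kind that was considered by William Fleissner and Kenneth Kunen in \cite{FK}. Given an infinite cardinal $\mu$ and $S\subseteq\mu^+$, let
\[X_S=\{x\in{}^\omega(\mu^+)\mid\sup\ran x\in S\}.\]
This is a metrizable space, as a subspace of the usual countable product of the discrete space $\mu^+$.

\begin{lemma}\label{hulls}
Suppose that $\mu$ is an infinite cardinal and that $S\subseteq\mu^+$ has the following properties.
\begin{enumerate-(a)}
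\item For arbitrarily large regular $\theta$, there is an expansion $\mathfrak A$ of $\langle H(\theta),\in,\mu\rangle$ in a countable language, with a definable well-order, such that $\Hull^{\mathfrak A}(\mu\cup\{z\})\cap\mu^+\in S$ for all $z\in H(\theta)$.
\item Stationarily many ordinals of countable cofinality below $\mu^+$ are not in $S$.
\end{enumerate-(a)}
Then $X_S$ is a counterexample to Galvin's conjecture.
\end{lemma}
\begin{proof}
By (a), $S$ is unbounded in $\mu^+$, so $X_S$ is dense in ${}^\omega(\mu^+)$. We may thus identify its basic open sets with finite sequences of ordinals below $\mu^+$. Given a strategy for II in $\BM(X_S)$ that uses only those, pick $\delta\notin S$ of countable cofinality such that $\delta^{<\omega}$ is closed under this strategy. If I appends the terms of a cofinal sequence in $\delta$, one in each round, then he wins.

To see that $(X_S)^\lambda$ is Baire, define $P$, $s$, the sets $E_n$ and $p$ as in the proof of Theorem \ref{galvinfalse}, with $(\mu^+)^{<\omega}$ in place of $2^{<\omega}$. Choose $\theta$ and $\mathfrak A$ as in (a) with $P,p\in H(\theta)$. Let $\langle h_n\mid n<\omega\rangle$ enumerate the Skolem functions of $\mathfrak A$ that are definable without parameters. For $\alpha<\lambda$, let $b_n(\alpha)<\mu^+$ be the supremum of those values $h_n(\vec\xi,p,\alpha)$, for tuples $\vec\xi$ from $\mu$, that are ordinals below $\mu^+$. Let $t_0=s$, let $t_{2n+1}$ be the least extension of $t_{2n}$ in $E_n$, and let $t_{2n+2}(\alpha)=t_{2n+1}(\alpha)^\frown\langle b_n(\alpha)\rangle$. Let $x_\alpha=\bigcup_{k<\omega}t_k(\alpha)$ and
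\[\delta_\alpha=\Hull^{\mathfrak A}(\mu\cup\{\langle p,\alpha\rangle\})\cap\mu^+\in S.\]
Each $t_k$ is definable from $p$ in $\mathfrak A$, so all values of $x_\alpha$ are below $\delta_\alpha$. The ordinals $b_n(\alpha)$ are cofinal in $\delta_\alpha$. Hence $x_\alpha\in X_S$ for all $\alpha<\lambda$, and we conclude as before.
\end{proof}

\begin{proposition}\label{LA}
If $V=L[A]$ for some set $A$ of ordinals, then Galvin's conjecture fails. In particular, it fails in all set generic extensions of $L$.
\end{proposition}
\begin{proof}
Let $\mu$ be an infinite cardinal with $A\subseteq\mu$. Let $S$ be the set of $\delta<\mu^+$ for which there is $\eta$ such that $L_\eta[A]\models\ZFC^-$, $\delta=(\mu^+)^{L_\eta[A]}$, and $\delta$ has size $\mu$ in $L_{\eta+\omega}[A]$. If $\theta>\mu^+$ is regular, then $H(\theta)=L_\theta[A]$. The hull of $\mu\cup\{z\}$ in $\langle L_\theta[A],\in,\mu,A\rangle$ collapses to some $L_\eta[A]\models\ZFC^-$, which has size $\mu$ in $L_{\eta+\omega}[A]$. This verifies Property (a) of Lemma \ref{hulls}.

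For (b), let $C\subseteq\mu^+$ be club, and let $\zeta>\mu^+$ be a limit ordinal with $C\in L_\zeta[A]$. Let $Y$ be the definable hull of $\mu\cup\{\mu,C,\zeta\}$ in $\langle L_{\zeta+\omega}[A],\in,A\rangle$, and let $\delta=Y\cap\mu^+$. Then $\delta\in C$. Moreover $\delta$ has countable cofinality, for each of the countably many Skolem functions contributes a bounded subset of $\delta$. The collapse of $Y$ is of the form $L_{\bar\zeta+\omega}[A]$. The ordinal $\delta$ is a cardinal there, and it has size $\mu$ in $L_{\bar\zeta+\omega\cdot2}[A]$. So the only limit ordinal $\eta$ that could witness $\delta\in S$ is $\bar\zeta+\omega$. But $L_{\bar\zeta+\omega}[A]$ is not a model of $\ZFC^-$.
\end{proof}

In the presence of measurable cardinals, a finitely generated hull need not collapse to a level of the model. However its core does, and this will be sufficient. By an \emph{iterable extender model}, we mean a proper class premouse $L[E]$ in the sense of \cite{St}, such that all countable elementary substructures of its levels are $(\omega,\omega_1,\omega_1+1)$-iterable in $V$. For a passive premouse $P$, let $J(P)$ be the premouse that is obtained by constructing one further level of the $J$-hierarchy. We need two standard results from \cite[Sections 3 and 5]{St}. First, if $Q$ is a countable iterable premouse with $\rho_1(Q)=\omega$, then its core is a sound iterable premouse with first projectum $\omega$, that has the same reals as $Q$ and embeds $\Sigma_1$-elementarily into $Q$. Second, of any two sound iterable premice that project to $\omega$, one is an initial segment of the other.

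\begin{theorem}\label{LE}
Galvin's conjecture fails in every iterable extender model.
\end{theorem}
\begin{proof}
Suppose that $Q$ is a premouse that is countable in $L[E]$, that embeds $\Sigma_1$-elementarily into a passive level of $L[E]$, and that satisfies $\rho_1(Q)=\omega$. Then $Q$ is iterable. Let $R$ be its core. Pick a level of $L[E]$ that projects to $\omega$ and contains a real which is not in $Q$. This level is not an initial segment of $R$. Hence $R$ is an initial segment of it, and so $R$ is a level of $L[E]$, with $\omega_1^R=\omega_1^Q$. Note also that for each $\delta$, at most one level $R$ of $L[E]$ projects to $\omega$ and satisfies $\omega_1^R=\delta$.

We now work in $L[E]$ and apply Lemma \ref{hulls} with $\mu=\omega$. Let $S$ be the set of ordinals $\omega_1^{J(P)}$, where $P$ is a passive level with $P\models\ZFC^-$ and $\rho_1(J(P))=\omega$.

For (a), let $\theta\ge\omega_2$ be regular and let $\mathfrak A$ be the level of height $\theta$, whose universe is $H(\theta)$. Let $P$ be the collapse of $\Hull^{\mathfrak A}(\{z\})$, and let $\delta=\Hull^{\mathfrak A}(\{z\})\cap\omega_1$. Then $Q=J(P)$ embeds $\Sigma_1$-elementarily into $J(\mathfrak A)$. It is the $\Sigma_1$-hull of a finite set, so $\rho_1(Q)=\omega$. Since $P\models\ZFC^-$, it has the same reals as $P$, so $\omega_1^Q=\delta$. The range of the core embedding is not a subset of $P$. Otherwise, the $\Sigma_1$-theory of the standard parameter of $Q$ would be definable over $P$, and thus an element of $Q$. Hence this range has $P$ as an element, and the core of $Q$ is of the form $J(P')$ with $P'\models\ZFC^-$. This core witnesses that $\delta\in S$.

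For (b), let $C\subseteq\omega_1$ be club. Let $Q$ be the collapse of the $\Sigma_1$-hull of $\{C,\omega_1\}$ in the level of height $\omega_2$. Then $\rho_1(Q)=\omega$ and $\delta=\omega_1^Q\in C$. Since $Q$ has no largest proper level, neither does its core $R$, by $\Sigma_1$-elementarity. But $R$ is the only level that projects to $\omega$ and satisfies $\omega_1^R=\delta$. Hence $\delta\notin S$.
\end{proof}

\section{The filter property versus measurability}\label{filtergames}

Let us recall the filter games from \cite{HS}. Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable. By a \emph{$\kappa$-model}, we mean some $M\prec H(\kappa^+)$ of size $\kappa$ that contains $\kappa+1$ as a subset and is closed under ${<}\kappa$-sequences. Such models are transitive. A \emph{filter} is a family of subsets of $\kappa$ all of whose finite intersections have size $\kappa$. It \emph{measures} $M$ if it contains $A$ or $\kappa\setminus A$ for every $A\subseteq\kappa$ in $M$. It is \emph{$M$-normal} if in addition, it is closed under diagonal intersections of sequences that lie in $M$. It is \emph{countably complete} if any countably many of its elements have a nonempty intersection.

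\begin{definition}
Let $0<\gamma<\kappa^+$. In round $\xi<\gamma$ of the game $G_\gamma(\kappa)$, the \emph{challenger} (Player I) plays a $\kappa$-model $M_\xi$ that has the sequence of all earlier moves as an element. The \emph{judge} (Player II) then plays a filter $F_\xi\subseteq M_\xi$ that measures $M_\xi$ and extends her earlier filters. The judge wins if $\bigcup_{\xi<\gamma}F_\xi$ is $\bigcup_{\xi<\gamma}M_\xi$-normal.
\begin{enumerate-(a)}
\item $\kappa$ has the \emph{$\lambda$-fold $\gamma$-filter property} if the challenger has no winning strategy in $G_\gamma(\kappa)^\lambda$.
\item $\kappa$ has the \emph{strategic $\gamma$-filter property} if the judge has a winning strategy in $G_\gamma(\kappa)$.
\end{enumerate-(a)}
\end{definition}

Both players always have legal moves, and the width of the game is at most $2^\kappa$. By \cite[Lemmas 3.2 and 3.3]{HS}, Property (b) and the case $\lambda=1$ of Property (a) are the strategic $\gamma$-filter property and the $\gamma$-filter property of that paper. Each of these properties implies that $\kappa$ is weakly compact. A small number of boards makes no difference.

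\begin{observation}\label{fewboards}
The $\kappa$-fold $\gamma$-filter property is equivalent to the $\gamma$-filter property.
\end{observation}
\begin{proof}
Given a winning strategy $\sigma$ on $\kappa$ boards, the challenger can win on a single board as follows. When $\sigma$ suggests the models $\langle M_\xi^\alpha\mid\alpha<\kappa\rangle$, he plays a legal move that contains all of them. When the judge answers with $F_\xi$, he pretends that she played $F_\xi\cap M^\alpha_\xi$ on board $\alpha$. If she won the actual run, then she would also win on each of the imagined boards. The other direction is clear.
\end{proof}

The next result is immediate by Theorem \ref{maindeterminacy} for $\nu=\kappa$.

\begin{corollary}\label{filterequivalence}
In the model from Theorem \ref{maindeterminacy}, for all $\kappa$ and $\gamma$ as above, the strategic $\gamma$-filter property at $\kappa$ is equivalent to the $\kappa^+$-fold $\gamma$-filter property. \hfill$\Box$
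\end{corollary}

In the light of Sections \ref{sectionL} and \ref{innermodels}, one might expect the $\kappa^+$-fold filter property to be weak in the core model. We want to show that this is not the case. Let $K$ denote the Dodd--Jensen core model, and let $K|\delta$ be its passive initial segment of height $\delta$. We use the following standard facts (see \cite{DJ1}, \cite{DJ2} and \cite[Chapters 6 and 7]{Ze}).

\begin{fact}\label{Kfacts}
\begin{enumerate-(1)}
\item $\ZFC$ proves that $K^{H(\lambda)}=K\cap H(\lambda)$ for every cardinal $\lambda>\omega_1$.
\item If there is no inner model with a measurable cardinal, then there is no nontrivial elementary embedding from $K$ into a transitive class.
\item Suppose that there is no inner model with a measurable cardinal, that $\kappa<\delta$, and that $H=K|\delta\prec K|(\kappa^+)^K$. Then there is at most one countably complete $H$-normal filter $U\subseteq H$ such that $U\cap x\in H$ for all $x\in H$.
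\end{enumerate-(1)}
\end{fact}

Item (3) is the uniqueness of the next measure, and we recall the reason for it. Given such a filter $U$, continue constructing over $\langle H,U\rangle$ up to the first level $N_U$ over which a new subset of $\kappa$ is definable. There is such a level, since otherwise $\kappa$ would be measurable in an inner model. By countable completeness, $N_U$ is a mouse. It is sound above $\kappa$, for it is an iterate of its core above $\kappa$, and it has no total measure with a critical point greater than $\kappa$. By comparison, there is at most one mouse that projects to $\kappa$ or below, is sound above $\kappa$, and has $H$ as its initial segment up to its $\kappa^+$. So $H$ determines $N_U$, and thus $U$.

\begin{theorem}\label{measurable}
If $\kappa$ has the $\kappa^+$-fold $\gamma$-filter property for some $\gamma$ with $\omega<\gamma<\kappa^+$, then there is an inner model with a measurable cardinal.
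\end{theorem}
\begin{proof}
Assume that there is no such inner model. Note that $\kappa$ is inaccessible. By Fact \ref{Kfacts}, (2), no countably complete filter measures $\mathcal P(\kappa)\cap K$, for it would induce a nontrivial well-founded ultrapower of $K$.

Fix a large regular $\theta$. We describe a strategy for the challenger on $\kappa^+$ boards. In round $n<\omega$, he picks some $X_n\prec H(\theta)$ of size $\kappa$ that is closed under ${<}\kappa$-sequences, with $\kappa+1\subseteq X_n$ and $K|\kappa^+\in X_n$. He makes sure that for all $m<n$, both $X_m$ and the entire $m$-th move $\langle F^\alpha_m\mid\alpha<\kappa^+\rangle$ of the judge are elements of $X_n$. On board $\alpha$, he plays
\[M^\alpha_n=\{f(\alpha)\mid f\in X_n\textrm{ is a function from }\kappa^+\textrm{ to }H(\kappa^+)\}.\]
This is a $\kappa$-model, it has $\alpha$ as an element, and it is a legal move. From round $\omega$ on, he plays arbitrary legal moves. By our hypothesis, there is a run in which he follows this strategy and the judge wins on all boards.

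Let $U^\alpha=\bigcup_{n<\omega}F^\alpha_n$ and $M^\alpha=\bigcup_{n<\omega}M^\alpha_n$. Then $U^\alpha$ is $M^\alpha$-normal. It is countably complete, for it is contained in an $M^\alpha_\omega$-normal filter, and $M^\alpha_\omega$ is closed under countable sequences. Moreover, $U^\alpha\cap M^\alpha_n=F_n^\alpha\in M^\alpha_{n+1}$, so $U^\alpha\cap x\in M^\alpha$ for all $x\in M^\alpha$. We must have $(\kappa^+)^K=\kappa^+$, since otherwise $U^0$ would measure $\mathcal P(\kappa)\cap K$.

Let $X=\bigcup_{n<\omega}X_n$, let $M=X\cap H(\kappa^+)$ and let $\delta=X\cap\kappa^+$. Then $K\cap M=K|\delta\prec K|\kappa^+$. If $\alpha<\delta$, then $\alpha\in X_n$ and thus $M^\alpha_n=X_n\cap H(\kappa^+)$ for all large $n$. Hence $M^\alpha=M$ for all $\alpha<\delta$.

\begin{claim*}
If $\alpha<\delta$ and $x\in K|\delta$, then $U^\alpha\cap x\in K|\delta$.
\end{claim*}
\begin{proof}
We argue as in the proofs of downwards absoluteness to $K$ in \cite{GW} and \cite{NW}. Let $j\colon M\to N$ be the ultrapower map that is induced by $U^\alpha$, with $N$ transitive. Since $U^\alpha\cap y\in M$ for all $y\in M$, the models $M$ and $N$ have the same subsets of $\kappa$ (see \cite[Section 19]{Ka}). Hence $H(\kappa^+)^N=M$.

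We may assume that $x=\{A_i\mid i<\kappa\}\subseteq\mathcal P(\kappa)$, with this enumeration lying in $K|\delta$. The function $f$ on $\kappa$ that is given by $f(\beta)=\{i<\beta\mid\beta\in A_i\}$ takes its values in $K\cap V_\kappa=K^{V_\kappa}$. So
\[z=\{i<\kappa\mid A_i\in U^\alpha\}=j(f)(\kappa)\]
belongs to the core model of $j(V_\kappa)$. Applying Fact \ref{Kfacts}, (1) inside of $j(V_\kappa)$, we see that $z\in K^M$. Since $M\prec H(\kappa^+)$, we have $K^M=K\cap M=K|\delta$. This implies that $U^\alpha\cap x\in K|\delta$.
\end{proof}

By the claim and by Fact \ref{Kfacts}, (3), the filters $U^\alpha\cap K|\delta$ for $\alpha<\delta$ are all equal to a single filter $U$. We now consider the very first move of the judge. For $\alpha<\kappa^+$, let $h(\alpha)=F^\alpha_0\cap K|\alpha$. Since $K|\alpha\subseteq M^\alpha_0$, this filter measures $K|\alpha$. For $\alpha<\delta$, we have $h(\alpha)=U\cap K|\alpha$. Hence
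\[h(\alpha)=h(\beta)\cap K|\alpha\quad\textrm{ for all }\alpha\le\beta<\delta.\]
But $h\in X\prec H(\theta)$, so the same is true for all $\alpha\le\beta<\kappa^+$. Therefore $\bigcup_{\alpha<\kappa^+}h(\alpha)$ is a filter that measures $\mathcal P(\kappa)\cap K$. Any countably many of its elements lie in a single $h(\alpha)\subseteq U^\alpha$, so it is countably complete. This is a contradiction.
\end{proof}

If $\kappa$ is measurable, then the judge wins by playing pieces of a normal ultrafilter. So we obtain the exact strength of our property, while by Observation \ref{fewboards} and the results of \cite[Section 5]{HS}, its $\kappa$-fold version is strictly weaker.

\begin{corollary}
The existence of a cardinal $\kappa$ with the $\kappa^+$-fold $(\omega+1)$-filter property is equiconsistent with the existence of a measurable cardinal. \hfill$\Box$
\end{corollary}

\section{Some questions}\label{questions}

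Theorem \ref{LE} only applies to large cardinals for which extender models are available. By Lemma \ref{cohen}, the usual reverse Easton iterations tend to make Galvin's conjecture true, so they are of no obvious help in going further.

\begin{question}
Is the failure of Galvin's conjecture consistent with a proper class of supercompact cardinals?
\end{question}

For sets of reals, one may also look at forcing axioms.

\begin{question}
Does Martin's Maximum imply that every dense set of reals whose box powers are all Baire is comeager?
\end{question}

The filter games $G_\gamma(\kappa)$ with $\omega<\gamma<\kappa^+$ are $\kappa^+$-determined in the model from Theorem \ref{maindeterminacy}. By Theorem \ref{measurable}, this is also the case if there is no inner model with a measurable cardinal. We would expect a negative answer to the following.

\begin{question}
Does the $\GCH$ imply that the $\kappa^+$-fold $(\omega+1)$-filter property is equivalent to the strategic $(\omega+1)$-filter property?
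\end{question}

\begin{thebibliography}{FMZ24}

\bibitem[BG25]{BG}
Tom Benhamou and Victoria Gitman. Cardinals of the $P_\kappa(\lambda)$-filter games. Preprint, arXiv:2504.00119, 2025.

\bibitem[Cum10]{Cu}
James Cummings. Iterated forcing and elementary embeddings. In \emph{Handbook of Set Theory}, pages 775--883. Springer, 2010.

\bibitem[DJ81]{DJ1}
Anthony Dodd and Ronald Jensen. The core model. \emph{Ann. Math. Logic}, 20:43--75, 1981.

\bibitem[DJ82]{DJ2}
Anthony Dodd and Ronald Jensen. The covering lemma for $K$. \emph{Ann. Math. Logic}, 22:1--30, 1982.

\bibitem[FK78]{FK}
William Fleissner and Kenneth Kunen. Barely Baire spaces. \emph{Fund. Math.}, 101:229--240, 1978.

\bibitem[FMZ24]{FMZ}
Matthew Foreman, Menachem Magidor and Martin Zeman. Games with filters I. \emph{J. Math. Log.}, 24(3):2450003, 2024.

\bibitem[GS16]{GS}
Fred Galvin and Marion Scheepers. Baire spaces and infinite games. \emph{Arch. Math. Logic}, 55:85--104, 2016.

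\bibitem[GW11]{GW}
Victoria Gitman and Philip Welch. Ramsey-like cardinals II. \emph{J. Symbolic Logic}, 76(2):541--560, 2011.

\bibitem[HS18]{HS}
Peter Holy and Philipp Schlicht. A hierarchy of Ramsey-like cardinals. \emph{Fund. Math.}, 242:49--74, 2018. Numbering as in arXiv:1710.10043.

\bibitem[Kan09]{Ka}
Akihiro Kanamori. \emph{The Higher Infinite}. Springer, second edition, 2009.

\bibitem[Kec95]{Ke}
Alexander Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[NW19]{NW}
Dan Saattrup Nielsen and Philip Welch. Games and Ramsey-like cardinals. \emph{J. Symbolic Logic}, 84(1):408--437, 2019.

\bibitem[Oxt57]{Ox}
John Oxtoby. The Banach--Mazur game and Banach category theorem. In \emph{Contributions to the Theory of Games, Vol.~3}, pages 159--163. Princeton University Press, 1957.

\bibitem[Ste10]{St}
John Steel. An outline of inner model theory. In \emph{Handbook of Set Theory}, pages 1595--1684. Springer, 2010.

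\bibitem[Whi75]{Wh}
H.~E. White, Jr. Topological spaces that are $\alpha$-favorable for a player with perfect information. \emph{Proc. Amer. Math. Soc.}, 50:477--482, 1975.

\bibitem[Zem02]{Ze}
Martin Zeman. \emph{Inner Models and Large Cardinals}. De Gruyter, 2002.

\end{thebibliography}

\end{document}
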